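\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title[Strong friction limit in the quantum Langevin equation]
{Strong friction limit in the nonlinear quantum Langevin equation and the quantum Smoluchowski equation}
\author{Claude}
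\date{Autonomous unpublished manuscript}

\maketitle

\noindent
{\bf Abstract}. We consider a quantum particle in an anharmonic potential, coupled to an Ohmic heat bath, when the friction $\gamma$ is large and the temperature and the Planck constant are fixed. We prove that, up to a weak error $O(\gamma^{-2})$, its position has the law of a classical overdamped diffusion in a smoothed potential plus an independent Gaussian variable. The error is optimal and uniform for bounded masses. For confining potentials and for tilted periodic potentials it is also uniform in time. This gives a rigorous derivation of the quantum Smoluchowski equation and decides between its published forms.

\section{Introduction}

Under strong friction, the velocity of a Brownian particle relaxes much faster than its position. For a classical particle this leads to the Smoluchowski equation, whose justification is well understood (\cite{Ne}). The same regime occurs at low temperature in Josephson junctions, in electron transfer and in ratchet devices, where the heat bath has to be treated quantum mechanically. The standard model is a particle coupled linearly to a continuum of oscillators (\cite{FKM,CL,FLO}). For an Ohmic bath, the position operator obeys the quantum Langevin equation
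\begin{equation}\label{eq:phys}
\begin{gathered}
m\ddot x+\gamma\dot x+\nabla V(x)=\xi,\\
\langle\xi_i(t)\xi_j(s)\rangle=\delta_{ij}\int_\R
\frac{2\gamma\hbar\omega}{1-e^{-\beta\hbar\omega}}\,e^{-i\omega(t-s)}\frac{d\omega}{2\pi},
\end{gathered}
\end{equation}
where $T=1/\beta>0$ is the temperature. The noise is not white, and its values at different times do not commute.

In 2001, Ankerhold, Pechukas and Grabert \cite{APG} argued by path integrals that, for large $\gamma$ and in one dimension, the density $p$ of $x(t)$ satisfies the \emph{quantum Smoluchowski equation}
\begin{equation}\label{eq:QSEphys}
\gamma\partial_tp=\partial_x(V_{\rm eff}'\,p)+\partial_x^2(D\,p),\qquad D=T+\lambda V'' .
\end{equation}
Here, with $\omega_n=2\pi n/(\beta\hbar)$,
\begin{equation}\label{eq:lambda}
\lambda=\frac2\beta\sum_{n\ge1}\frac1{\gamma\omega_n+m\omega_n^2}
\sim\frac{\hbar}{\pi\gamma}\log\frac{\beta\hbar\gamma}{2\pi m}\qquad(\gamma\to\infty).
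\end{equation}
The quantum correction is thus much larger than the inertial one, which is of order $m/\gamma^2$. The equation has been widely applied, see for example \cite{An,Mac,DL,LVWH}.

The correct form of \eqref{eq:QSEphys} has been a matter of debate. The paper \cite{APG} found $V_{\rm eff}=V+\frac\lambda2V''$. It was noticed in \cite{Mac} that the resulting equation carries a current in thermal equilibrium, and $D$ was replaced there by $T/(1-\beta\lambda V'')$, with the same $V_{\rm eff}$. On the other hand, the high temperature calculation of \cite{CKTM}, the erratum \cite{AG} and the study \cite{MA} give $V_{\rm eff}=V$. For the cosine potential, a resummed perturbation series had earlier led to the classical current with a reduced amplitude of the potential (\cite{GIP}). These derivations are formal. The most systematic one, \cite{MA}, takes a diffusion equation as an ansatz and fixes its coefficients from the equilibrium density and a short time expansion.

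The mathematical work known to us concerns other questions. Maassen \cite{Ma} proved return to equilibrium for \eqref{eq:phys} with a small anharmonicity, and a quantum Langevin equation was derived from a harmonic chain in \cite{SDLL}. Fokker--Planck scaling limits of oscillator baths were studied in \cite{CEFM}, and a small mass limit in which $\hbar$ tends to zero together with $m$ in \cite{LWLGL}. We are not aware of a proof of \eqref{eq:QSEphys} for anharmonic potentials, even of its leading term $\lambda=0$ at fixed $\hbar$.

In this paper we prove \eqref{eq:QSEphys} with $V_{\rm eff}=V$, in any dimension, and we show that the choice $V+\frac\lambda2V''$ is wrong at order $\lambda$. Both facts follow from a more precise approximation, which is valid to all orders in $\lambda$. The potential may depend on time, and its anharmonic part may be arbitrarily large. We do assume that this part is the Fourier transform of a measure, so potentials of superquadratic growth are not covered.

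The method is as follows. After adding an auxiliary noise, we split the bath into a thermal part and a rapidly fluctuating part of variance $\lambda$. Subtracting the latter from $x$ gives a slow operator $y$, for which Gaussian integration by parts yields an almost closed equation. The errors involve only the response of the particle to the very recent past, and so they do not grow in time. Closure by Gaussian integration by parts goes back to \cite{No}, and was used for quantum noise, with a mean field approximation, in \cite{AB}. The smoothing of a potential by the nonzero Matsubara modes is familiar in equilibrium from \cite{FK}.

\section{Main results}

We measure time in units of $\gamma$ and set
\[
\eps=\frac\hbar\gamma,\qquad \theta=\beta\eps,\qquad \mu=\frac m{\gamma^2},\qquad
\delta=\eps^2+\mu=\frac{\hbar^2+m}{\gamma^2}.
\]
We allow the potential to vary on this time scale. Then \eqref{eq:phys} reads
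\begin{equation}\label{eq:QLE}
\mu\ddot x+\dot x+\nabla V(t,x)=\xi,
\end{equation}
where each component of $\xi$ has the spectral density $S(\omega)=2\eps\omega/(1-e^{-\theta\omega})$. With $\nu_n=2\pi n/\theta$, we have $\lambda=2T\sum_{n\ge1}(\nu_n+\mu\nu_n^2)^{-1}$.

The following notation is used throughout.
\begin{itemize}
\item $\cA^n$ is the space of functions $f(x)=\int_{\R^d}e^{ik\cdot x}\hat f(dk)$, with $\hat f$ a complex measure, such that $\|f\|_n:=\int(1+|k|)^n|\hat f|(dk)<\infty$. It is a Banach algebra which contains all smooth periodic functions and all Schwartz functions. For $n\ge1$ we put
\[
|f|_n:=\int|k|(1+|k|)^{n-1}|\hat f|(dk).
\]
Time integrals of such functions are taken pointwise. We write $f_\lambda=e^{\lambda\Delta/2}f$.
\item $\cH$ is the bosonic Fock space over $\fh=L^2(\R,\frac{d\omega}{2\pi};\C^d)$. Inner products are antilinear in the first entry. The vacuum is $\Omega$, the field operators are $\phi(h)=a(h)+a^*(h)$, and $\langle B\rangle=(\Omega,B\Omega)$.
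\item For operators, $O(u)$ denotes a bounded operator of norm $\lesssim u$. Vectors of operators are estimated componentwise. Implicit constants may depend on $d$, $\beta$ and $V$, but never on $m$, $\hbar$, $\gamma$ or $t$. A dependence on a time horizon $t_*$ is indicated.
\end{itemize}

Our standing assumption is that, for some $\kappa>0$,
\begin{equation}\label{eq:V}
V(t,x)=\tfrac12x\cdot A(t)x-q(t)\cdot x+W(t,x),\qquad
V(t,x)=\tfrac\kappa2|x|^2\quad\text{for }t<0.
\end{equation}
Here the symmetric matrix $A$, the vector $q$ and the real function $W$ are bounded and piecewise continuous in $t$, the last one with values in $\cA^n$ for every $n$. Thus the particle is in equilibrium with the bath in a harmonic trap until time $0$, and is then released into the potential of interest. We write $F=-\nabla W$. We also assume everywhere that $\delta\le\delta_0$, where $\delta_0>0$ is small and depends only on $d$, $\beta$ and $V$.

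Let us define the solution of \eqref{eq:QLE}. In the Araki--Woods representation \cite{AW}, the noise is the operator valued distribution $\xi_j(t)=\phi(e^{i\omega t}\sqrt{S}\,e_j)$, and the thermal state is $\langle\cdot\rangle$. Let $G(t,s)$, $t\ge s$, be the matrix solution of
\[
(\mu\partial_t^2+\partial_t+A(t))G=0,\qquad G(s,s)=0,\qquad \mu\partial_tG(s,s)=I.
\]
For $W=0$ the solution is
\begin{equation}\label{eq:z}
z(t)=\int_{-\infty}^tG(t,s)\big(\xi(s)+q(s)\big)\,ds .
\end{equation}
Its components are commuting self-adjoint operators by Lemma \ref{lem:G}. We add $W$ to the Hamiltonian in the interaction picture:
\begin{equation}\label{eq:x}
x(t)=U(t)^*z(t)U(t),\qquad i\eps\,\dot U(t)=W(t,z(t))U(t),\qquad U(0)=1 .
\end{equation}
The unitary $U(t)$ is given by a norm convergent Dyson series. We check in Lemma \ref{lem:YF} that $x$ solves \eqref{eq:QLE}.

The limit object is the classical diffusion
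\begin{equation}\label{eq:X}
dX_t=-\nabla V_\lambda(t,X_t)\,dt+\sqrt{2T}\,d\mathsf B_t,\qquad X_0\sim\mathcal N(0,T\kappa^{-1}I),
\end{equation}
where $-\nabla V_\lambda=-Ax+q+F_\lambda$. Below, $N,N_1,N_2,\dots$ are standard Gaussian vectors, independent of each other and of $X$.

\begin{thm}\label{thm:finite}
For any $t_*>0$ and $f\in\cA^4$,
\begin{equation}\label{eq:main}
\big|\langle f(x(t))\rangle-\E f(X_t+\sqrt\lambda\,N)\big|
\lesssim_{t_*}\frac{\hbar^2+m}{\gamma^2}\,\|f\|_4,\qquad 0\le t\le t_* .
\end{equation}
\end{thm}

Theorem \ref{thm:finite} is proved in Section \ref{sec:limit}.

\begin{rem}
The order $\gamma^{-2}$ cannot be improved. If $V=\frac\kappa2|x|^2$ for all $t$, then $x_j(t)$ is Gaussian with variance $T\sum_{n\in\Z}(\kappa+|\nu_n|+\mu\nu_n^2)^{-1}$, see \cite[(14)]{MA}. As $\gamma\to\infty$, this differs from $T/\kappa+\lambda$ by $(1+o(1))\kappa\beta\hbar^2/(12\gamma^2)$. Note also that $\lambda$ need not be small in Theorem \ref{thm:finite}, since $\lambda\to\infty$ as $m\to0$.
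\end{rem}

The applications mostly concern long times, in one of two situations.
\begin{itemize}
\item[(C)] $A\equiv\kappa I$, and $W(t,\cdot)$ is supported in a fixed ball.
\item[(P)] For $t\ge0$, $A(t)=0$ and $W(t,\cdot)$ is $2\pi\Z^d$-periodic. In this case the test function $f$ is also assumed to be $2\pi\Z^d$-periodic.
\end{itemize}
Case (C) includes driven potentials with several wells. Case (P) includes biased Josephson junctions and rocked or flashing ratchets.

\begin{thm}\label{thm:uniform}
Assume {\rm(C)} or {\rm(P)}. Then \eqref{eq:main} holds for all $t\ge0$, with a constant independent of $t$. Moreover, for every unit vector $\psi\in\cH$,
\begin{equation}\label{eq:anystate}
\limsup_{t\to\infty}\big|(\psi,f(x(t))\psi)-\E f(X_t+\sqrt\lambda\,N)\big|\lesssim\delta\,\|f\|_4,
\end{equation}
with a constant independent of $\psi$. In case {\rm(P)} we also have
\begin{equation}\label{eq:current}
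|\langle x(t)\rangle-\E X_t|\lesssim\delta\,(1+t),\qquad t\ge0 .
\end{equation}
\end{thm}

Theorem \ref{thm:uniform} is proved in Section \ref{sec:uniform}.

\begin{rem}
For $d=1$ and $V=-E_J\cos x-qx$ at positive times, \eqref{eq:current} says that the mean velocity is, up to $O(\gamma^{-2})$, the classical one with $E_J$ replaced by $e^{-\lambda/2}E_J$. This is a renormalization of the kind predicted in \cite{GIP}.
\end{rem}

Next we consider correlations at several times, with any ordering of the operators.

\begin{thm}\label{thm:multi}
Let $0\le t_1<\dots<t_n\le t_*$ with $t_{j+1}-t_j\ge\theta$, and let $\|f_j\|_4\le1$. For every permutation $\pi$ of $\{1,\dots,n\}$,
\[
\Big|\Big\langle\prod_{j=1}^nf_{\pi(j)}(x(t_{\pi(j)}))\Big\rangle
-\E\prod_{j=1}^nf_j(X_{t_j}+\sqrt\lambda\,N_j)\Big|\lesssim_{n,t_*}\eps+\mu .
\]
\end{thm}

Theorem \ref{thm:multi} is proved in Section \ref{sec:limit}. For fixed $m$ and $\hbar$, its error is still $o(\lambda)$.

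We return to \eqref{eq:QSEphys}. For small $\lambda$, let $Y$ be the diffusion with generator
\begin{equation}\label{eq:LQ}
\cL^{\rm Q}=-\nabla V\cdot\nabla+(TI+\lambda\nabla^2V):\nabla^2
\end{equation}
and initial law $\mathcal N(0,(T\kappa^{-1}+\lambda)I)$. For $d=1$, its forward equation is \eqref{eq:QSEphys} with $V_{\rm eff}=V$, in our unit of time. Let $Y'$ be defined in the same way, but with the drift $-\nabla(V+\frac\lambda2\Delta V)$.

\begin{cor}\label{cor:QSE}
Let $\lambda$ be sufficiently small.
\begin{itemize}
\item[(i)] For $f\in\cA^4$ and $0\le t\le t_*$,
\[
|\langle f(x(t))\rangle-\E f(Y_t)|\lesssim_{t_*}(\delta+\lambda^2)\|f\|_4 .
\]
Under {\rm(C)} or {\rm(P)}, the constant is independent of $t_*$.
\item[(ii)] Suppose that $V$ is independent of $t\ge0$ and that $f=\Delta W$ is not constant. Then there are $t,c>0$ such that, for fixed $m$ and $\hbar$ and all large $\gamma$,
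\[
|\langle f(x(t))\rangle-\E f(Y'_t)|\ge c\lambda .
\]
\end{itemize}
Both statements remain true for the diffusion matrix $T(I-\beta\lambda\nabla^2V)^{-1}$.
\end{cor}

Corollary \ref{cor:QSE} is proved in Section \ref{sec:QSE}.

\begin{rem}
At order $\lambda$, the process $Y$ describes only the one time marginals. For the harmonic oscillator its covariance is $(T/\kappa+\lambda)e^{-\kappa|t-s|}$, whereas the Gaussian variables in Theorem \ref{thm:multi} have covariance $(T/\kappa)e^{-\kappa|t-s|}$ for $t\ne s$.
\end{rem}

In Section \ref{sec:linear} we study the linear equation and split the noise. Section \ref{sec:nonlinear} contains the commutator and response estimates for the nonlinear equation. The limit is derived in Section \ref{sec:limit}, extended to all times in Section \ref{sec:uniform}, and expanded in $\lambda$ in Section \ref{sec:QSE}. The rules for computing with unbounded field operators are collected in Appendix \ref{app}.

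\section{Linear equation}\label{sec:linear}

From now on, $L\ge1$ is a sufficiently large constant depending only on $d$ and $V$, and $\sigma=\theta+\mu$. We choose $\delta_0$ so small that $4L\sigma\le1$ and $8\kappa\mu\le1$. Note that $\eps\sigma\lesssim\delta$. We set
\[
K(t)=\mu^{-1}e^{-t/\mu}\mathbf 1_{\{t>0\}},\qquad \tilde K(t)=(2\mu)^{-1}e^{-|t|/\mu}.
\]
For kernels in time we write $\hat K(\omega)=\int K(t)e^{-i\omega t}dt$. Thus $\hat K=(1+i\mu\omega)^{-1}$, and the transform of $\tilde K$ is $|\hat K|^2$.

\subsection{Green function}

\begin{lem}\label{lem:G}
We have $|G(t,s)|\le e^{L(t-s)}$ for all $s\le t$. For $s\le t\le t_*$, we have $|G(t,s)|\lesssim_{t_*}e^{-\kappa(t-s)}$, and $z_j(t)$ is the sum of a scalar and a field $\phi(h)$ with
\begin{equation}\label{eq:zvar}
\|h\|^2\lesssim_{t_*}1+\eps\mu^{-1/2}.
\end{equation}
If $A\equiv\kappa I$, these constants are independent of $t_*$. Finally,
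\begin{equation}\label{eq:zz}
[z_i(t),z_j(s)]=-i\eps\,G_{ij}(t,s),\qquad t\ge s .
\end{equation}
\end{lem}

\begin{proof}
A solution of $\mu\ddot u+\dot u+Au=0$ satisfies
\[
u(t)=u(s)+(1-e^{-(t-s)/\mu})\mu\dot u(s)-\int_s^t(1-e^{-(t-r)/\mu})A(r)u(r)\,dr,
\]
so that $|u(t)|\le e^{L(t-s)}(|u(s)|+\mu|\dot u(s)|)$. If $A=\kappa I$ on $(s,t)$, the explicit solution gives $|G|+\mu|\partial_tG|\lesssim e^{-\kappa(t-s)}$. Together these prove the bounds on $G$.

The function $g=G(t,\cdot)$ solves the adjoint equation
\[
\mu g''-g'+gA=0,\qquad g(t)=0,\qquad \mu g'(t)=-I .
\]
Hence $g'(r)=-K(t-r)I+\int_r^tK(r'-r)g(r')A(r')\,dr'$. Extended by zero, $g$ therefore belongs to $H^1(\R)$, with $\|g\|_{L^2}\lesssim_{t_*}1$ and $\|g'\|_{L^2}\lesssim_{t_*}\mu^{-1/2}$. Since $S(\omega)\le2T+2\eps|\omega|$, we obtain \eqref{eq:zvar}.

The odd part of $S$ is $\eps\omega$. So, with $\tilde g=G(s,\cdot)$, the matrix of commutators in \eqref{eq:zz} equals $2i\eps\int g\,\tilde g'^{\top}$. By the symmetry of $A$,
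\[
\mu\,(g\tilde g'^{\top}-g'\tilde g^{\top})'=g\tilde g'^{\top}-g'\tilde g^{\top}\qquad\text{on }(-\infty,s).
\]
Integrating this identity gives $-G(t,s)=2\int g\,\tilde g'^{\top}$.
\end{proof}

\subsection{Splitting of the noise}

We replace $\fh$ by $\fh\oplus\fh$, and hence $\cH$ by $\cH\otimes\cH$. The operators defined so far act on the first factor. The second factor is auxiliary and is put in its vacuum. Set
\[
\hat R(\omega)=\frac{\tanh(\theta\omega/2)}{\theta\omega/2}\in(0,1],
\qquad\text{so that}\qquad S=\frac{2T}{\hat R}+\eps\omega .
\]
By the partial fraction expansion of $\tanh$, the kernel $R$ is a mixture of the probability densities $\frac\nu2e^{-\nu|t|}$ with $\nu\ge\pi/\theta$. Define
\begin{align*}
b_j(t)&=\phi\Big(e^{i\omega t}\hat K\,\Big(\hat R\sqrt S,\ \sqrt{2T(1-\hat R)}\Big)e_j\Big),\\
\eta_j(t)&=\phi\Big(e^{i\omega t}\frac{\hat K}{i\omega}\Big((1-\hat R)\sqrt S,\ -\sqrt{2T(1-\hat R)}\Big)e_j\Big).
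\end{align*}
Both vectors are square integrable, and $v:=K*\xi$ satisfies
\begin{equation}\label{eq:split}
v=b+\dot\eta .
\end{equation}

To a field $Z=\phi(h)$ we associate the two derivations
\[
D_Z=\tfrac i2[\phi(ih),\,\cdot\,],\qquad C_Z=\tfrac1{2i}[\phi(h),\,\cdot\,].
\]
For another field $Z'$, the scalars $D_ZZ'$ and $C_ZZ'$ are the real and imaginary parts of $\langle ZZ'\rangle$. We also put
\[
c=\tilde K*\sum_{n\ge1}\frac{2T}{\nu_n}e^{-\nu_n|\cdot|}.
\]

\begin{prop}\label{prop:noise}
Fix $t$ and $j$. Let $\fd$ be $D_Z$ or $C_Z$, where $Z=b_j(t)$ or $Z=\eta_j(t)$. Then $\fd\xi\in L^2(\R)$, the function $\fd v$ is bounded, and $\fd v(s)=\partial_s\rho(t-s)\,e_j$ for a function $\rho$ vanishing at $+\infty$. With
\[
J:=\int_0^\infty e^{\tau/(2\sigma)}|\rho(\tau)|\,d\tau,
\]
we have the following table, in which $*$ marks a scalar quantity that is not needed.
\[
\begin{array}{c|c|c|c|c}
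\fd&\rho(\tau),\ \tau\ge0&\rho(0)&\fd\eta(t)&J\\ \hline
D_{b_j(t)}&Te^{-\tau/\mu}&T&0&O(\mu)\\
D_{\eta_j(t)}&c(\tau)&\lambda&\lambda e_j&O(\eps\theta)\\
C_{\eta_j(t)}&\eps\int_\tau^\infty(\tilde K-R*\tilde K)&0&0&O(\eps\sigma)\\
C_{b_j(t)}&-\eps\,(R*\tilde K)(\tau)&*&*&O(\eps)
\end{array}
\]
Moreover, $0\le c(\tau)\le\eps$ for $\tau\ge\theta$.
\end{prop}

\begin{proof}
The partial fraction expansion of $\coth$ gives
\[
\hat c=|\hat K|^2\sum_{n\ge1}\frac{4T}{\omega^2+\nu_n^2}=|\hat K|^2\,\frac{2T(1-\hat R)}{\hat R\,\omega^2}.
\]
Write $\langle Z_j(t)Z'_j(s)\rangle=\int e^{-i\omega(t-s)}\Sigma_{ZZ'}(\omega)\frac{d\omega}{2\pi}$. Different components are uncorrelated. From the definitions,
\begin{align*}
\Sigma_{bv}&=2T|\hat K|^2+\eps\omega\hat R|\hat K|^2,&
\Sigma_{b\eta}&=0-i\eps\hat R(1-\hat R)|\hat K|^2,\\
\Sigma_{\eta v}&=i\omega\hat c+i\eps(1-\hat R)|\hat K|^2,&
\Sigma_{\eta\eta}&=\hat c+\eps\omega^{-1}(1-\hat R)^2|\hat K|^2 .
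\end{align*}
In each formula, the first term gives the real part of the correlation and the second term gives the imaginary part. For fixed parameters, $\Sigma_{Zv}$ is bounded by a multiple of $|\hat K|^2$. This proves the statements on $\fd\xi$ and $\fd v$. The formulas for $\rho$, $\rho(0)$ and $\fd\eta(t)$ follow by Fourier inversion, since $c(0)=\lambda$, and since $\tilde K$ and $R*\tilde K$ are even probability densities.

We have $\int_\R c=4T\sum_n\nu_n^{-2}=\eps\theta/6$. Each of the probability densities $\tilde K$, $R*\tilde K$ and $6c/(\eps\theta)$ is built from at most two factors, which are mixtures of two-sided exponential densities with rates $\ge1/\sigma$. Their integrals against $e^{|\tau|/(2\sigma)}$ are therefore at most $4$, and the bounds on $J$ follow. Finally, $c$ is a convolution of even functions which decrease on $(0,\infty)$, so it has the same property. Hence $c(\tau)\le\eps\theta/(12\tau)$.
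\end{proof}

\section{Nonlinear equation}\label{sec:nonlinear}

We use the classes $\cB$ and $\cX$ of Appendix \ref{app}. The operator $W(t,z(t))$ is an integral of Weyl operators, so it belongs to $\cB$, locally uniformly in $t$. By the Dyson series, the same holds for $U(t)$, and then for $f(x(t))=U(t)^*f(z(t))U(t)$ with $f\in\cA^1$. We first derive the Yang--Feldman equation (\cite{YF}).

\begin{lem}\label{lem:YF}
For $s\le t$,
\begin{equation}\label{eq:YF}
x(t)=U(s)^*z(t)U(s)+\int_s^tG(t,r)F(r,x(r))\,dr .
\end{equation}
In particular, $x_j(t)\in\cX$, and $x$ solves \eqref{eq:QLE} in the sense of distributions. Moreover,
\begin{equation}\label{eq:xx}
\|[x_i(t),x_j(s)]\|\lesssim\eps\,e^{2L|t-s|},\qquad s,t\in\R .
\end{equation}
\end{lem}

\begin{proof}
Commuting $z(t)$ through the equation for $U$ and using \eqref{eq:zz}, we find for $r<t$
\[
\partial_r\big(U(r)^*[z(t),U(r)]\big)=-\tfrac i\eps\,U(r)^*[z(t),W(r,z(r))]\,U(r)=G(t,r)F(r,x(r)).
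\]
This gives \eqref{eq:YF}. Taking $s<0$, where $U(s)=1$, we obtain \eqref{eq:QLE}. The commutator of $U(s)^*z_i(t)U(s)$ with $x_j(s)$ is $-i\eps G_{ij}(t,s)$. By \eqref{eq:YF} and \eqref{eq:Lip}, the quantity $u(t)=\|[x(t),x_j(s)]\|$ satisfies
\[
u(t)\le C\eps e^{L(t-s)}+L\int_s^te^{L(t-r)}u(r)\,dr,
\]
and \eqref{eq:xx} follows from Gronwall's inequality.
\end{proof}

Let $\cF(t)=-A(t)x(t)+q(t)+F(t,x(t))$ be the total force. We define
\begin{equation}\label{eq:y}
w=K*\cF,\qquad y=x-\eta+\mu w .
\end{equation}
The convolution of \eqref{eq:QLE} with $K$ is $\dot x=w+v$. Since $\mu\dot w=\cF-w$, it follows from \eqref{eq:split} that
\begin{equation}\label{eq:ydot}
\partial_t(x+\mu w)=\cF+v,\qquad \dot y=\cF+b .
\end{equation}
The operator $y$ is the slow variable.

\begin{lem}\label{lem:w}
For $t\le t_*$, we have $w_j(t)=\phi(h_t)+B_t$ with $\mu(\|h_t\|+\|B_t\|)\lesssim_{t_*}\delta$. Under {\rm(C)} or {\rm(P)}, the constant is independent of $t_*$, and $h_t\to0$ weakly as $t\to\infty$.
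\end{lem}

\begin{proof}
By Lemma \ref{lem:G} and \eqref{eq:YF}, for $s\le t_*$ the bounded part of $\cF(s)$ has norm $\lesssim_{t_*}1$, and its field part satisfies \eqref{eq:zvar}. Since $K$ is a probability density, the first claim follows from $\mu+\eps^{1/2}\mu^{3/4}\lesssim\delta$.

Under (C), these bounds are uniform in time, and $h_t=e^{i\omega t}h_0$ tends weakly to zero by the Riemann--Lebesgue lemma. Under (P), we have $\cF(s)=O(1)$ for $s\ge0$, and $h_t=e^{-t/\mu}h_0$ for $t\ge0$.
\end{proof}

The next two statements hold uniformly in $t\in\R$, for every potential \eqref{eq:V}.

\begin{lem}\label{lem:response}
In the setting of Proposition \ref{prop:noise}, put $\rho_s=\rho(t-s)e_j$. Then
\begin{gather}
\|\fd x(s)-\rho_s\|\lesssim J\,e^{-(t-s)/(2\sigma)}\qquad(s\le t),\label{eq:dx}\\
\int_{-\infty}^t\|\fd\cF(s)\|\,ds+\mu\|\fd w(t)\|\lesssim J,\label{eq:dF}\\
\fd y(t)=\rho(0)e_j-\fd\eta(t)+\int_{-\infty}^t\fd\cF(s)\,ds .\label{eq:dy}
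\end{gather}
\end{lem}

\begin{proof}
We have $(\mu\partial_s^2+\partial_s)\rho_s=\fd\xi(s)$, and $\rho_s$ and $\partial_s\rho_s$ are bounded as $s\to-\infty$. Hence
\[
\rho_s=\int_{-\infty}^sG(s,r)\big(\fd\xi(r)+A(r)\rho_r\big)\,dr .
\]
Comparing with \eqref{eq:z} and \eqref{eq:YF}, we get
\[
\fd x(s)-\rho_s=\int_{-\infty}^sG(s,r)\big(\fd F(r,x(r))-A(r)\rho_r\big)\,dr .
\]
The norm $u(s)$ of the left hand side is locally bounded. Since $F=0$ at negative times, \eqref{eq:Lip} gives
\[
u(s)\le L\int_{-\infty}^se^{L(s-r)}\big(|\rho_r|+\mathbf 1_{\{r>0\}}u(r)\big)\,dr .
\]
By Gronwall's inequality, $u(s)\le L\int_{-\infty}^se^{2L(s-r)}|\rho_r|\,dr$. This proves \eqref{eq:dx}, because $2L\le1/(2\sigma)$. Then \eqref{eq:dF} follows from $\|\fd\cF\|\lesssim\|\fd x\|$ and $\mu K\le1$. For \eqref{eq:dy}, apply $\fd$ to the first identity in \eqref{eq:ydot} and integrate over $(-\infty,t]$, noting that $\fd(x+\mu w)$ vanishes at $-\infty$.
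\end{proof}

\begin{prop}\label{prop:est}
At any fixed time $t$ the following statements hold.
\begin{itemize}
\item[(1)] $D_{b_j}y=Te_j+O(\delta)$, \ $D_{\eta_j}y=O(\delta)$ \ and \ $D_{\eta_j}x=\lambda e_j+O(\delta)$.
\item[(2)] All commutators between components of $x$, $y$, $\eta$ and $\mu w$ are $O(\delta)$.
\item[(3)] $C_{b_j}y=c_j+B_j+O(\delta)$, where $c_j\in\R^d$, $B_j\in\cB^d$, and $[y_i,B_j]=O(\delta)$ for all $i$.
\end{itemize}
\end{prop}

\begin{proof}
In the first three rows of the table we have $J\lesssim\delta$. Thus (1) follows from Lemma \ref{lem:response} and the first two rows.

The third row gives $[\eta_j,x]=O(\delta)$, $[\eta_j,\mu w]=O(\delta)$ and $[\eta_j,\eta]=0$. By \eqref{eq:xx}, \eqref{eq:Lip} and $\int K(\tau)e^{2L\tau}d\tau\le2$, we have
\[
[w_i(t),w_j(t)]=O(\eps),\qquad [w_i(t),x_j(s)]=O(\eps e^{2L(t-s)})\quad(s\le t).
\]
The components of $x(t)$ commute, so (2) follows from \eqref{eq:y}.

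The third row and \eqref{eq:dx} also give $[\eta_i(t),x_j(s)]=O(\eps)$ for $s\le t$. Hence
\begin{equation}\label{eq:yx}
[y_i(t),x_j(s)]=O(\eps e^{2L(t-s)}),\qquad s\le t.
\end{equation}
Now let $\fd=C_{b_j(t)}$, for which $J\lesssim\eps$. By \eqref{eq:dx} and \eqref{eq:Lip},
\[
\fd\cF(s)=-A(s)\rho_s-\nabla^2W(s,x(s))\rho_s+O(\eps e^{-(t-s)/(2\sigma)}).
\]
We insert this in \eqref{eq:dy}. The last term contributes $O(\eps\sigma)$, and we obtain the decomposition in (3) with
\[
B_j=-\int_{-\infty}^t\nabla^2W(s,x(s))\rho_s\,ds .
\]
Finally, \eqref{eq:yx} and \eqref{eq:Lip} give $\|[y_i,B_j]\|\lesssim\eps J\lesssim\eps^2$.
\end{proof}

\section{Strong friction limit}\label{sec:limit}

\subsection{Classical evolution}

Let $P_{s,t}g(x)=\E[g(X_t)\,|\,X_s=x]$, $-\infty<s\le t$, be the transition operators of the equation in \eqref{eq:X}. Let $Q_{s,t}$ be those for $W=0$. If $\dot k=A(r)k$ on $[s,t]$, then
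\begin{equation}\label{eq:Q}
Q_{s,t}\,e^{ik(t)\cdot x}=\exp\Big(ik(s)\cdot x+\int_s^t\big(ik\cdot q-T|k|^2\big)dr\Big).
\end{equation}

\begin{lem}\label{lem:P}
Let $g\in\cA^4$. Then $g_s=P_{s,t}g$ belongs to $\cA^4$, and
\begin{equation}\label{eq:mild}
g_s=Q_{s,t}g+\int_s^tQ_{s,r}\big(F_\lambda(r)\cdot\nabla g_r\big)dr,\qquad |g_s|_4\le Ce^{C(t-s)}|g|_4,
\end{equation}
with $C$ independent of $\lambda$. If $A=\kappa I$ on $(s,t)$, then $|Q_{s,t}g|_4\le e^{-\kappa(t-s)}|g|_4$.
\end{lem}

\begin{proof}
The last claim follows from \eqref{eq:Q}. For $t-s\le1$, the same formula gives
\[
\|Q_{s,t}g\|_0\le\|g\|_0,\qquad |Q_{s,t}g|_4\lesssim\min\big\{|g|_4,\ (t-s)^{-1/2}\|g\|_3\big\}.
\]
Also $\|F_\lambda\cdot\nabla g\|_3\lesssim|g|_4$, uniformly in $\lambda$. Picard iteration therefore solves the integral equation in $\cA^4$, with the stated bound. The solution satisfies the backward Kolmogorov equation, so it equals $P_{s,t}g$ by It\^o's formula.
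\end{proof}

\subsection{Equation for the slow variable}

Let $\psi,\psi'$ be vectors of norm at most $1$ in the space $\cD$ of Appendix \ref{app}. Put $M(B)=(\psi',B\psi)$ and
\[
\chi(t,k)=M(e^{ik\cdot y(t)}),\qquad M_t(g)=\int\chi(t,k)\,\hat g(dk).
\]
For a field $Z=\phi(h)$, let $\mathfrak n(Z)=\|a(h)\psi\|+\|a(h)\psi'\|$. The errors below are measured by the locally bounded functions
\[
\cE_0(t)=\delta+\mu\|w(t)\psi\|+\sum_j\mathfrak n(\eta_j(t)),\qquad
\cE(t)=\cE_0(t)+\sum_j\mathfrak n(b_j(t)).
\]
We also write $I_\Lambda[Z]=\int_0^1e^{i\alpha\Lambda}Ze^{i(1-\alpha)\Lambda}d\alpha$.

The first step is to show that $x-y$ acts as an independent Gaussian variable.

\begin{lem}\label{lem:blur}
At any time $t$, and for all $k,l\in\R^d$,
\[
\big|M(e^{i(k\cdot y+l\cdot x)})-e^{-\lambda|l|^2/2}\chi(t,k+l)\big|\lesssim\cE_0(t)\,|l|\,(1+|k|+|l|).
\]
\end{lem}

\begin{proof}
Denote the right hand side by $\cE_1$. For $\alpha\in[0,1]$, let
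\[
\Lambda=(k+l)\cdot y+\alpha\,l\cdot(x-y),\qquad u(\alpha)=M(e^{i\Lambda}).
\]
By \eqref{eq:y} and \eqref{eq:deriv},
\[
u'(\alpha)=iM(I_\Lambda[l\cdot\eta])-iM(I_\Lambda[\mu\,l\cdot w]).
\]
In the second term we commute $\mu\,l\cdot w$ to the right. This term is at most $\mu\|l\cdot w\,\psi\|+\|[\Lambda,\mu\,l\cdot w]\|$, which is $\lesssim\cE_1$ by Proposition \ref{prop:est}-(2).

To the first term we apply Lemma \ref{lem:IBP}, with $Z=l\cdot\eta$ and $B_1=[\Lambda,Z]$. By Proposition \ref{prop:est}-(1) and (2), we have $D_Z\Lambda=\alpha\lambda|l|^2+O(\cE_1)$ and $B_1=O(\cE_1)$. Therefore
\begin{equation}\label{eq:ode}
u'(\alpha)=iM\big(I_\Lambda[l\cdot(x-y)]\big)=-\alpha\lambda|l|^2u(\alpha)+O(\cE_1).
\end{equation}
Solving this differential equation gives the claim, uniformly in $\lambda\ge0$.
\end{proof}

\begin{prop}\label{prop:flow}
For $g\in\cA^4$ and $-\infty<s\le t$,
\[
|M_t(g)-M_s(P_{s,t}g)|\lesssim\int_s^t\cE(r)\,|P_{r,t}g|_3\,dr .
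\]
\end{prop}

\begin{proof}
Let $\dot k=A(r)k$ and $\Lambda(r)=k(r)\cdot y(r)$. By \eqref{eq:ydot} and \eqref{eq:deriv},
\[
\frac d{dr}\chi(r,k(r))=iM\big(I_\Lambda\big[k\cdot b+k\cdot q-Ak\cdot(x-y)+k\cdot F(r,x)\big]\big).
\]
We compute the four terms up to errors $\lesssim\cE(r)|k|(1+|k|)^2$.

For the first term we use Lemma \ref{lem:IBP} with $Z=k\cdot b$. By Proposition \ref{prop:est}-(3), the commutator $[\Lambda,Z]$ is a scalar plus $B_1+B_2$, where $\|B_1\|\lesssim\delta|k|^2$ and $\|[\Lambda,B_2]\|\lesssim\delta|k|^3$. By Proposition \ref{prop:est}-(1), $D_Z\Lambda=T|k|^2+O(\delta|k|^2)$. So the first term is $-T|k|^2\chi(r,k)$, up to an admissible error.

The second term equals $ik\cdot q\,\chi(r,k)$. The third term is an error, by \eqref{eq:ode} with $\alpha=0$ and with $(k,l)$ replaced by $(k-Ak,Ak)$.

For the fourth term, \eqref{eq:Trotter} and Proposition \ref{prop:est}-(2) give
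\[
I_\Lambda[e^{il\cdot x}]=e^{i(k\cdot y+l\cdot x)}+O(\delta|k||l|).
\]
We apply Lemma \ref{lem:blur} and integrate against $ik\cdot\hat F(r,dl)$. Altogether,
\begin{align*}
\frac d{dr}\chi(r,k(r))={}&(ik\cdot q-T|k|^2)\chi(r,k)\\
&+\int e^{-\lambda|l|^2/2}\chi(r,k+l)\,ik\cdot\hat F(r,dl)+\mathfrak e(r,k),
\end{align*}
where $\mathfrak e$ is a measurable function with $|\mathfrak e(r,k)|\lesssim\cE(r)|k|(1+|k|)^2$.

Put $\mathfrak e_r(g)=\int\mathfrak e(r,k)\hat g(dk)$, so that $|\mathfrak e_r(g)|\lesssim\cE(r)|g|_3$. In view of \eqref{eq:Q}, we have shown that for every $g\in\cA^3$,
\begin{equation}\label{eq:Mmild}
M_t(g)=M_s(Q_{s,t}g)+\int_s^t\big\{M_r(F_\lambda(r)\cdot\nabla Q_{r,t}g)+\mathfrak e_r(Q_{r,t}g)\big\}dr .
\end{equation}
Now let $g\in\cA^4$, $g_r=P_{r,t}g$ and $\tilde g_r=F_\lambda(r)\cdot\nabla g_r\in\cA^3$. Apply \eqref{eq:Mmild} to $\tilde g_{t'}$ on the interval $[s,t']$, integrate over $t'\in[s,t]$, and add \eqref{eq:Mmild} for $g$. By Fubini's theorem and \eqref{eq:mild}, the result is
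\[
M_t(g)+\int_s^tM_r(\tilde g_r)\,dr=M_s(g_s)+\int_s^t\big\{M_r(\tilde g_r)+\mathfrak e_r(g_r)\big\}dr .
\]
The terms with $\tilde g_r$ cancel, and the proposition follows.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:finite} and \ref{thm:multi}}

\begin{proof}[{\bfseries Proof of Theorem \ref{thm:finite}}]
Take $\psi=\psi'=\Omega$. Then $\mathfrak n=0$, and $\cE\lesssim_{t_*}\delta$ on $(-\infty,t_*]$ by Lemma \ref{lem:w}.

Let $g\in\cA^4$ and $g_s=P_{s,t}g$. For $s<0$ we have $g_s=Q_{s,0}g_0$, so that $|g_s|_4\le e^{\kappa s}|g_0|_4$. The field $y(s)$ is stationary for $s<0$. Hence, as $s\to-\infty$,
\[
|M_s(g_s)-g_s(0)|\lesssim\|y(s)\Omega\|\,|g_s|_1\to0,\qquad g_s(0)\to\E g_0(X_0)=\E g(X_t).
\]
Proposition \ref{prop:flow} and Lemma \ref{lem:P} now give
\begin{equation}\label{eq:My}
|M_t(g)-\E g(X_t)|\lesssim\int_{-\infty}^t\cE(r)|g_r|_3\,dr\lesssim_{t_*}\delta\|g\|_4 .
\end{equation}
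On the other hand, Lemma \ref{lem:blur} with $k=0$ shows that, for any $\psi$ and $\psi'$,
\begin{equation}\label{eq:Mx}
|M(f(x(t)))-M_t(f_\lambda)|\lesssim\cE_0(t)|f|_2 .
\end{equation}
We conclude by taking $g=f_\lambda$, since $\E f_\lambda(X_t)=\E f(X_t+\sqrt\lambda N)$.
\end{proof}

\begin{proof}[{\bfseries Proof of Theorem \ref{thm:multi}}]
In this proof the constants depend on $n$ and $t_*$. By \eqref{eq:xx} and \eqref{eq:Lip}, reordering the factors costs $O(\eps)$. So we may assume that $\pi$ is the identity.

Let $\Phi_0=1$ and $\Phi_j=f_1(x(t_1))\cdots f_j(x(t_j))$. Denote by $M^j$, $\cE^j_0$ and $\cE^j$ the objects defined above for $\psi=\Omega$ and $\psi'=\Phi_j^*\Omega$. Let $t\ge t_j$, and let $Z=\phi(h)$ be a component of $b(t)$ or $\eta(t)$. Since $[a(h),\cdot\,]=D_Z+iC_Z$ and $a(h)\Omega=0$, it follows from \eqref{eq:Lip} and \eqref{eq:dx} that
\[
\mathfrak n(Z)\lesssim\sum_{i\le j}\ \sum_{\fd\in\{D_Z,C_Z\}}\big(|\rho(t-t_i)|+J\big).
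\]
By Proposition \ref{prop:noise} and $t_{j+1}-t_j\ge\theta$, this implies
\[
\int_{t_j}^{t_{j+1}}\cE^j(t)\,dt+\cE_0^j(t_{j+1})\lesssim\eps+\mu .
\]

Let $\|g\|_4\lesssim1$. We have $M^j(e^{ik\cdot y(t_j)})=M^{j-1}(f_j(x(t_j))e^{ik\cdot y(t_j)})$. Hence \eqref{eq:Trotter}, Proposition \ref{prop:est}-(2) and Lemma \ref{lem:blur} yield
\[
M^j_{t_j}(g)=M^{j-1}_{t_j}\big((f_j)_\lambda\,g\big)+O(\eps+\mu).
\]
If $j\ge2$, then by Proposition \ref{prop:flow} the right hand side equals
\[
M^{j-1}_{t_{j-1}}\Big(P_{t_{j-1},t_j}\big((f_j)_\lambda\,g\big)\Big)+O(\eps+\mu).
\]
We start from $\langle\Phi_n\rangle=M^n_{t_n}(1)$, iterate, and use \eqref{eq:My} at the last step $j=1$. By the Markov property of $X$, the result is $\E\prod_j(f_j)_\lambda(X_{t_j})+O(\eps+\mu)$.
\end{proof}

\section{Uniform in time estimates}\label{sec:uniform}

The constant in Proposition \ref{prop:flow} does not depend on time. So we only need the loss of memory of the classical diffusion. We obtain it by the reflection coupling of \cite{LR}, with a concave distance as in \cite{Eb}.

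\begin{lem}\label{lem:decay}
Assume {\rm(C)} or {\rm(P)}. There is $c_0>0$, independent of $\lambda$, such that
\[
|P_{s,t}g|_4\lesssim e^{-c_0(t-s)}\|g\|_4
\]
for all $t\ge0$, $s\le t$ and $g\in\cA^4$, with $g$ periodic in case {\rm(P)}.
\end{lem}

\begin{proof}
By Lemma \ref{lem:P}, it suffices to consider $0\le s\le t-1$. Let $g_s=P_{s,t}g$ and $F_*=2\sup|F|$. Put $\kappa'=\kappa$ in case (C), and $\kappa'=0$ in case (P). Under the reflection coupling, the distance $\ell$ between two solutions of \eqref{eq:X} satisfies
\[
d\ell\le(F_*-\kappa'\ell)\,dt+\sqrt{8T}\,d\mathsf B'
\]
until it vanishes, where $\mathsf B'$ is a real Brownian motion.

In case (C), take $\varphi(\ell)=\ell+C_1(1-e^{-p\ell})$, where $4Tp=F_*+1$ and $C_1$ is large. Then $\ell\le\varphi(\ell)\lesssim\ell$, and
\[
4T\varphi''+(F_*-\kappa\ell)\varphi'\le F_*-\kappa\ell-C_1pe^{-p\ell}\le-\kappa\ell/2\le-c_0\varphi .
\]
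Hence $\|\nabla g_s\|_\infty\lesssim e^{-c_0(t-s)}\|g\|_1$. In case (P), any two points of the torus have lifts at distance at most $\pi\sqrt d$. These couple within unit time with a probability bounded from below. Hence $\operatorname{osc}g_s\lesssim e^{-c_0(t-s)}\|g\|_0$.

The norms $\|F_\lambda\|_{C^n}$ are bounded uniformly in $\lambda$. For $r-s\le1$ we have
\[
\|\nabla Q_{s,r}u\|_{C^n}\lesssim(r-s)^{-1/2}\|u\|_{C^n},\qquad \nabla Q_{s,r}=e^{-\kappa'(r-s)}Q_{s,r}\nabla .
\]
By \eqref{eq:mild} and the singular Gronwall inequality, $P$ therefore gains one derivative on each time interval of a fixed length. Applying this finitely many times within $[s,s+1]$, we get
\[
\|\nabla g_s\|_{C^{d+4}}\lesssim e^{-c_0(t-s)}\|g\|_1,\qquad 0\le s\le t-1 .
\]
In case (P), this norm controls $|g_s|_4$. In case (C), for $0\le r\le t-1$,
\[
\|F_\lambda\cdot\nabla g_r\|_4\lesssim\|F_\lambda\cdot\nabla g_r\|_{H^{d+4}(\R^d)}
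\lesssim\|F\|_{H^{d+4}(\R^d)}\|\nabla g_r\|_{C^{d+4}} .
\]
We insert this in \eqref{eq:mild} on $[s,t-1]$, and use the last statement of Lemma \ref{lem:P}. The claim follows, after decreasing $c_0$ so that $c_0<\kappa$.
\end{proof}

\begin{proof}[{\bfseries Proof of Theorem \ref{thm:uniform}}]
For $\psi=\psi'=\Omega$, Lemma \ref{lem:w} gives $\cE\lesssim\delta$ on $\R$. By Lemma \ref{lem:decay}, the integral in \eqref{eq:My} is then $\lesssim\delta\|g\|_4$ for all $t$. Together with \eqref{eq:Mx}, this proves the first statement.

For \eqref{eq:anystate}, we may assume by density that $\psi$ has a bounded particle number. We take $\psi'=\psi$. The map $h\mapsto a(h)\psi$ is Hilbert--Schmidt, so it sends weakly null sequences to null sequences. Thus $\mathfrak n(b_j(t))$ and $\mathfrak n(\eta_j(t))$ tend to zero as $t\to\infty$, by the Riemann--Lebesgue lemma. Using also Lemma \ref{lem:w} and $\|\phi(h)\psi\|\le2\|a(h)\psi\|+\|h\|$, we get $\limsup_{t\to\infty}\cE(t)\lesssim\delta$, with a constant independent of $\psi$.

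Let $g_0=P_{0,t}f_\lambda$. By \eqref{eq:Mx}, Proposition \ref{prop:flow} and Lemma \ref{lem:decay},
\[
|M(f(x(t)))-M_0(g_0)|\lesssim\Big(\cE(t)+\int_0^te^{-c_0(t-r)}\cE(r)\,dr\Big)\|f\|_4 .
\]
Since $|g_0|_1\to0$ as $t\to\infty$, both $M_0(g_0)$ and $\E g_0(X_0)=\E f_\lambda(X_t)$ are equal to $g_0(0)+o(1)$. This proves \eqref{eq:anystate}.

Finally assume (P). The fields $b$, $\eta$ and $y(0)$ have mean zero. By \eqref{eq:y}, \eqref{eq:ydot} and Lemma \ref{lem:w},
\[
\langle x(t)\rangle=\int_0^t\big(q(s)+\langle F(s,x(s))\rangle\big)ds+O(\delta).
\]
The first statement, applied to $F(s,\cdot)$, gives $\langle F(s,x(s))\rangle=\E F_\lambda(s,X_s)+O(\delta)$. This yields \eqref{eq:current}.
\end{proof}

\section{Quantum Smoluchowski equation}\label{sec:QSE}

Let $\cL^\lambda=T\Delta-\nabla V_\lambda\cdot\nabla$ be the generator of $X$. We show that $\cL^{\rm Q}$ is, to first order in $\lambda$, conjugate to $\cL^\lambda$ by $e^{\lambda\Delta/2}$.

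\begin{proof}[{\bfseries Proof of Corollary \ref{cor:QSE}}]
Put $\Gamma=1-\frac\lambda2\Delta$. We have
\[
\cL^\lambda=\cL^0+(F_\lambda-F)\cdot\nabla,\qquad
\Delta\cL^0g=\cL^0\Delta g+\Delta F\cdot\nabla g-2\nabla^2V:\nabla^2g .
\]
Moreover, $F_\lambda-F=\frac\lambda2\Delta F+O(\lambda^2)$ in $C^2$. In $\Gamma\cL^\lambda g$ the two terms containing $\Delta F$ cancel, and we obtain
\[
\|\Gamma\cL^\lambda g-\cL^{\rm Q}\Gamma g\|_\infty\lesssim\lambda^2|g|_4 .
\]
We also have $\|\Gamma e^{\lambda\Delta/2}g-g\|_\infty\lesssim\lambda^2|g|_4$.

Let $g_s=P_{s,t}f_\lambda$, and apply It\^o's formula to $(\Gamma g_s)(Y_s)$. Since $Y_0$ has the law of $X_0+\sqrt\lambda N$, we find
\[
|\E f(Y_t)-\E g_0(X_0)|\lesssim\lambda^2\Big(|f|_4+|g_0|_4+\int_0^t|g_s|_4\,ds\Big).
\]
Here $\E g_0(X_0)=\E f(X_t+\sqrt\lambda N)$. Thus (i) follows from Theorem \ref{thm:finite} and Lemma \ref{lem:P}, or from Theorem \ref{thm:uniform} and Lemma \ref{lem:decay}.

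In (ii), the generator of $Y'$ is $\cL^{\rm Q}-\frac\lambda2\nabla f\cdot\nabla$. For $t\le1$, the same computation gives
\[
\E f(Y'_t)-\langle f(x(t))\rangle=-\frac\lambda2\int_0^t\E\big[(\nabla f\cdot\nabla\Gamma g_s)(Y'_s)\big]ds+O(\delta+\lambda^2).
\]
Let $(\lambda,t)\to(0,0)$. By \eqref{eq:mild}, $\nabla\Gamma g_s$ converges to $\nabla f$ boundedly and locally uniformly, and $Y'_s$ converges in law to $X_0$, uniformly in $s\le t$. The integrand therefore tends to $\E|\nabla f(X_0)|^2>0$. We fix a small $t$, and (ii) follows because $\lambda\to0$ and $\delta=o(\lambda)$ by \eqref{eq:lambda}.

Finally, the two diffusion matrices differ by $O(\lambda^2)$, which does not affect any of these estimates.
\end{proof}

\appendix

\section{Elementary results on field operators}\label{app}

Let $\cD$ be the space of vectors $\psi$ which lie in the domain of every $\phi(h)$ and satisfy $\|\phi(h)\psi\|\le C_\psi\|h\|$. It contains the vectors with bounded particle number. Let $\cB$ be the $*$-algebra of bounded operators $B$ such that
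\[
\|e^{i\phi(h)}Be^{-i\phi(h)}-B\|\le C_B\|h\|\qquad\text{for all }h .
\]
It contains the Weyl operators $e^{i\phi(h')}$, with $C_B=2\|h'\|$.

We use the following standard fact (\cite[Section 6.2]{ABG}). If $Z$ is self-adjoint, $B$ is bounded and $\|e^{i\alpha Z}Be^{-i\alpha Z}-B\|\le C|\alpha|$ for all $\alpha\in\R$, then $B$ preserves the domain of $Z$, and $\|[Z,B]\|\le C$. In particular, $\cB$ preserves $\cD$.

Let $\cX$ be the real vector space of the self-adjoint operators $\phi(h)+B$ with $B=B^*\in\cB$. The commutator of two elements of $\cX\cup\cB$ is bounded. If $\Lambda\in\cX$, then conjugation by $e^{i\phi(h)}$ changes $\Lambda$ by a bounded operator of norm at most $C\|h\|$, so that $e^{i\Lambda}\in\cB$. For $\Lambda,\Lambda'\in\cX$ and $Z\in\cX\cup\cB$, Duhamel's formula gives, on $\cD$,
\begin{equation}\label{eq:Duhamel}
[Z,e^{i\Lambda}]=iI_\Lambda\big[[Z,\Lambda]\big],\qquad
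e^{i\Lambda'}-e^{i\Lambda}=i\int_0^1e^{i\alpha\Lambda'}(\Lambda'-\Lambda)e^{i(1-\alpha)\Lambda}d\alpha .
\end{equation}
We record three consequences.

First, let $x\in\cX^d$ have commuting components. For $f\in\cA^1$ and any $\zeta\in\C^d$, we integrate the first identity with $\Lambda=k\cdot x$ against $\hat f$, and obtain
\begin{equation}\label{eq:Lip}
\big\|[Z,f(x)]-\zeta\cdot\nabla f(x)\big\|\lesssim|f|_1\,\big\|[Z,x]-\zeta\big\| .
\end{equation}
The same bound holds for the derivations $D_Z$ and $C_Z$, which are multiples of commutators with fields.

Second, let $\Lambda(t)=\phi(h_t)+B_t\in\cX$, where $h_t$ is continuous and piecewise $C^1$, and $B_t$ is locally Lipschitz and piecewise strongly $C^1$. The second identity shows that $M(e^{i\Lambda(t)})$ is locally Lipschitz, and that, away from the break points,
\begin{equation}\label{eq:deriv}
\frac d{dt}M(e^{i\Lambda})=iM(I_\Lambda[\dot\Lambda]).
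\end{equation}

Third, differentiating $e^{i\alpha\Lambda}e^{i\alpha\Lambda'}e^{i(1-\alpha)(\Lambda+\Lambda')}$ in $\alpha$ gives
\begin{equation}\label{eq:Trotter}
\|e^{i\Lambda}e^{i\Lambda'}-e^{i(\Lambda+\Lambda')}\|\le\|[\Lambda,\Lambda']\| .
\end{equation}

We finish with the integration by parts formula. Because the ordering in $I_\Lambda$ is symmetric, a part of the commutator enters only through a double commutator. This is why the error in Theorem \ref{thm:finite} is of order $\eps^2$ and not $\eps$.

\begin{lem}\label{lem:IBP}
Let $\Lambda\in\cX$ and $Z=\phi(h)$. Suppose that $[\Lambda,Z]=\zeta+B_1+B_2$, where $\zeta\in\C$, $B_1$ is bounded and $B_2\in\cB$. Then
\[
\big|M(I_\Lambda[Z])-iM(I_\Lambda[D_Z\Lambda])\big|\le\mathfrak n(Z)+\|B_1\|+\|[\Lambda,B_2]\| .
\]
\end{lem}

\begin{proof}
Let $u(\alpha)=M(e^{i\alpha\Lambda}Ze^{i(1-\alpha)\Lambda})$. By \eqref{eq:Duhamel} and an integration by parts in $\alpha$,
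\[
\int_0^1u\,d\alpha-\frac{u(0)+u(1)}2
=i\int_0^1\big(\tfrac12-\alpha\big)M\big(e^{i\alpha\Lambda}[\Lambda,Z]e^{i(1-\alpha)\Lambda}\big)d\alpha .
\]
The weight $\frac12-\alpha$ has integral zero, so $\zeta$ does not contribute. Moreover, $e^{i\alpha\Lambda}B_2e^{i(1-\alpha)\Lambda}$ differs from the constant $B_2e^{i\Lambda}$ by at most $\|[\Lambda,B_2]\|$. The right hand side is therefore bounded by $\|B_1\|+\|[\Lambda,B_2]\|$.

Next, $D_Z=\frac12[a(h)-a^*(h),\cdot\,]$, and hence, on $\cD$,
\[
\tfrac12(Ze^{i\Lambda}+e^{i\Lambda}Z)=D_Ze^{i\Lambda}+a^*(h)e^{i\Lambda}+e^{i\Lambda}a(h).
\]
Thus $\frac12(u(0)+u(1))$ differs from $M(D_Ze^{i\Lambda})=iM(I_\Lambda[D_Z\Lambda])$ by at most $\mathfrak n(Z)$.
\end{proof}

\end{document}
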